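\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newdefinition{definition}[theorem]{Definition}
\newdefinition{conjecture}[theorem]{Conjecture}
\newdefinition{notation}[theorem]{Notation}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{frontmatter}

\title{Small cyclotomic heights force congruences between the prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a product of $k$ distinct odd primes and let $A(n)$ be the
height of the cyclotomic polynomial $\Phi_n(x)$. It is expected that
$A(n)>1$ whenever $k$ is large. Konyagin, Maier and Wirsing proved
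that $A(n)$ is doubly exponential in $k$ provided the primes are small,
roughly when $\log n<2^{k/2}$. We replace the restriction on size by an
arithmetic one. For an absolute constant $\gamma>1$ and all large $k$
we prove $A(n)\geqslant\exp(\gamma^k)/R(n)$, where $R(n)$ is large only
if the primes satisfy a congruence resembling those in Kaplan's flat
families. Consequently, however the sizes of the $k$ primes are
prescribed, the height is doubly exponential for all but a doubly
exponentially small proportion of the choices.
\end{abstract}

\end{frontmatter}

\section{Introduction}
Write the $n$th cyclotomic polynomial as
$$\Phi_n(x)=\prod_{d\mid n}(x^{n/d}-1)^{\mu(d)}=\sum_{i=0}^{\phi(n)}c_ix^i.$$
\begin{definition}
$$A(n)=\max_i|c_i|,\qquad L(n)=\max_{|x|=1}|\Phi_n(x)|.$$
We call $A(n)$ the height of $\Phi_n$, and we call $\Phi_n$ flat if
$A(n)=1$.
\end{definition}
The height depends only on the set of odd primes dividing $n$, so $n$
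is odd and squarefree throughout. The number $k=\omega(n)$ of its prime
factors is the order of $\Phi_n$. For $n>1$ we have
\begin{equation}\label{trivial}
L(n)\leqslant nA(n).
\end{equation}

Upper bounds for $A(n)$ are well developed. In order three, Zhao and
Zhang \cite{ZZ} obtained the bound $A(pqr)\leqslant\frac23p$ for
$p<q<r$, which had been proposed by Gallot and Moree \cite{GM} in place
of Beiter's conjecture; see also \cite{JMRSV}. For higher orders see the
survey \cite{Sanna}.

Much less is known about how small $A(n)$ can be. All cyclotomic
polynomials of order at most two are flat. Extending work of Bachman
\cite{Bachman}, Kaplan \cite{Kaplan3} showed that $\Phi_{pqr}$ is flat
if $r\equiv\pm1\pmod{pq}$. He then found an infinite flat family of
order four and raised the question of higher orders \cite{Kaplan4}.
Elder \cite{Elder} proved that $\Phi_{pqrs}$ is flat if
$$q\equiv-1\pmod p,\qquad r\equiv\pm1\pmod{pq},\qquad s\equiv\pm1\pmod{pqr},$$
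and that the analogous family of order five is never flat. No flat
example of order five or more is known, and one expects the following.
\begin{conjecture}\label{conj}
$A(n)\to\infty$ as $\omega(n)\to\infty$.
\end{conjecture}
The closest earlier result is the following theorem \cite{KMW}.
\begin{theorem}[Konyagin, Maier and Wirsing, 2004]\label{kmw}
Let $C>2/\log2$ and $\varepsilon>0$. If $n$ is sufficiently large and
$\omega(n)\geqslant C\log\log n$, then
$$A(n)>\exp\big((\log n)^{(C\log2)/2-\varepsilon}\big).$$
\end{theorem}
This theorem comes from a lower bound for $L(n)$ of roughly
$\exp(2^{k/2})$. Because of the factor $n$ in \eqref{trivial}, it gives
nothing once $\log n$ exceeds $2^{k/2}$. Thus it covers only finitely
many $n$ of each order, and none in which every prime exceeds the
product of the smaller ones. We will replace the loss of $n$ by the
following quantity.
\begin{definition}\label{defR}
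Let $k=\omega(n)\geqslant2$ and $U=2^{21k^2}$. For a prime $p\mid n$,
let $R_p$ be the largest value of $p/|v|$ over all solutions of
\begin{equation}\label{cong}
vd\equiv u\pmod p,\qquad d\mid\frac np,\quad d>1,\quad
1\leqslant u\leqslant U,\quad (u,pd)=1.
\end{equation}
Put $R(n)=\prod_{p\mid n}R_p$.
\end{definition}
We have $2\leqslant R_p\leqslant p$. If another prime factor of $n$ is
congruent to $\pm1$ modulo $p$, as in the families above, then $R_p=p$.
For primes in general position one expects $\log R(n)=O(k^3)$, however
large they are.

Our main result, Theorem \ref{main}, states that
$$A(n)\geqslant\frac{L(n)}n\geqslant\frac{\exp(\gamma^k)}{R(n)}$$
for every $n$ of sufficiently large order $k$, where $\gamma>1$ is an
absolute constant. Congruences between the primes are the known way of
producing flat polynomials. The theorem shows that in large order a
congruence \eqref{cong} with a very small value of $|v|/p$ is
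\emph{necessary}, even for the height to be less than doubly exponential.

In Section 3 we deduce that Conjecture \ref{conj} holds, with doubly
exponential growth, for almost all choices of primes of any prescribed
sizes. We do not prove the conjecture for all $n$: the integers with
large $R(n)$ remain open. Proposition \ref{barrier} shows that
\eqref{trivial} alone cannot settle them.

\section{Main theorem}
\begin{notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to
the nearest integer. In a fraction with denominator $Q$, the symbol
$\overline a$ denotes an inverse of $a$ modulo $Q$. Implied constants
are absolute unless indicated otherwise.
\end{notation}

We will evaluate $\Phi_n$ at points $e(z/n)$ for which $z$ is small
modulo each large prime factor of $n$. At such points the factors
$(x^{n/p}-1)^{-1}$ almost make up for the loss in \eqref{trivial}.
Points of this kind were used by Bzd\c{e}ga \cite{Bzdega}, who obtained
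lower bounds from them for specially chosen primes. We choose the point
at random and treat the remaining factors by a third moment argument,
an idea taken from \cite{KMW}. For our random point the third moment is
controlled by a combinatorial lemma, Lemma \ref{triples} below.

The first lemma is a weak form of the bound behind Theorem \ref{kmw}.
It has a short proof.
\begin{lemma}\label{parity}
If $s>1$ is odd and squarefree, then
$\log L(s)\geqslant\frac12(6/5)^{\omega(s)}$.
\end{lemma}
\begin{proof}
In $L^2[0,1]$ we have
$$F(x):=\log|\Phi_s(e(x))|=-\sum_{j\geqslant1}\frac{c_s(j)}j\cos2\pi jx,$$
where $c_s(j)$ is Ramanujan's sum. Put $S=\sum_jc_s(j)^2/j^2$. Since
$c_s(2j)=c_s(j)$, the even $j$ contribute $S/4$ to this sum. Hence
$\int_0^1F(x)F(x+\frac12)\,dx=-S/4$. With $M=\log L(s)\geqslant0$ we get
$$0\leqslant\int_0^1\big(M-F(x)\big)\big(M-F(x+\tfrac12)\big)\,dx=M^2-\frac S4.$$
Finally $|c_s(j)|=\phi(j)$ for $j\mid s$, so
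$S\geqslant\prod_{p\mid s}\big(1+(1-1/p)^2\big)\geqslant(13/9)^{\omega(s)}$.
\end{proof}

\begin{lemma}\label{roots}
Let $m\geqslant1$ and let $P$ be a finite set of primes not dividing
$m$. There is an integer $a$ coprime to $m$ such that, for all real
numbers $t_p\in[0,1/m]$,
$$\prod_{p\in P}\Big|\Phi_m\Big(e\Big(\frac{a\overline p+t_p}m\Big)\Big)\Big|
\leqslant\prod_{p\in P}32t_p.$$
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive $m$th root of unity. Distinct $m$th roots of
unity are at least $4/m$ apart. Factoring $\Phi_m$, we therefore find
for $0\leqslant t\leqslant1/m$ that
$$|\Phi_m(\zeta e(t/m))|\leqslant\frac{2\pi t}m\,|\Phi_m'(\zeta)|
\Big(1+\frac{\pi t}2\Big)^m\leqslant\frac{32t}m\,|\Phi_m'(\zeta)|.$$
The number $\Phi_m'(\zeta)$ divides $m$ in $\mathbb Z[\zeta]$, so the
mean of $\log|\Phi_m'(\zeta)|$ over the primitive roots is at most
$\log m$. Averaging over $a$, we obtain a unit $a$ modulo $m$ with
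$\prod_{p\in P}|\Phi_m'(e(a\overline p/m))|\leqslant m^{|P|}$.
\end{proof}

In the next lemma the trivial bound is $4^K$, and the point is to save
an exponential factor.
\begin{lemma}\label{triples}
There is an absolute constant $\eta\in(0,\frac12]$ with the following
property. Let $K\geqslant1$, and let
$\mathcal X,\mathcal Y,\mathcal Z\subseteq\{0,\pm1\}^K$ be sets in each
of which distinct vectors have distinct supports. Suppose that
$\mathcal T\subseteq\mathcal X\times\mathcal Y\times\mathcal Z$ satisfies

(A) a triple in $\mathcal T$ is determined by any two of its entries;

(B) if $(X,Y,Z)\in\mathcal T$ and $X_iY_iZ_i=0$, then $X_i+Y_i+Z_i=0$.

\noindent Then $|\mathcal T|\leqslant2^{(2-\eta)K}$.
\end{lemma}
\begin{proof}
Suppose $|\mathcal T|\geqslant2^{(2-\varepsilon)K}$. In this proof
$o(1)$ tends to zero with $\varepsilon$, uniformly in everything else.
Let $(X,Y,Z)$ be uniform on $\mathcal T$, and let $i$ be an independent
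uniform element of $\{1,\dots,K\}$. We write $H$ and $I$ for entropy
and mutual information in bits, and $X_{<i}=(X_1,\dots,X_{i-1})$.

By (A) we have $H(X,Y)\geqslant(2-\varepsilon)K$. Since $X$ and $Y$ are
determined by their supports, $H(X),H(Y)\leqslant K$. Thus
$H(Y\mid X)\geqslant(1-\varepsilon)K$ and $I(X;Y)\leqslant\varepsilon K$.
Subadditivity and the chain rule give
\begin{equation}\label{ent}
H\big(|Y_i|\bigm|X,i\big)\geqslant1-\varepsilon,\qquad
I\big(X_i;Y\bigm|X_{<i},i\big)\leqslant\varepsilon.
\end{equation}
The same holds for every ordered pair taken from $X,Y,Z$.

By the first inequality, $\PP(Y_i\neq0\mid X,i)$ differs from $\frac12$
by $o(1)$ on average, and likewise for the other pairs. So each of the
events
$$\{X_i\neq0,\ Y_i\neq0\},\qquad\{X_i\neq0,\ Z_i=0\}$$
has probability $\frac14+o(1)$. By (B), the second event is contained in
the first, and $X_i=-Y_i$ on it. Hence
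\begin{equation}\label{rare}
\PP(X_iY_iZ_i\neq0)=o(1),\qquad\PP(X_i=Y_i\neq0)=o(1).
\end{equation}

Let $a_\pm$ and $b_\pm$ be the probabilities of $X_i=\pm1$ and of
$Y_i=\pm1$, conditional on $(X_{<i},i)$. Pinsker's inequality, the
second part of \eqref{ent} and \eqref{rare} show that
$\E(a_+b_++a_-b_-)=o(1)$. Since $b_++b_-$ differs from $\frac12$ by
$o(1)$ on average, it follows that $\E\min(a_+,a_-)=o(1)$. Thus there is
a sign $\sigma_1$, depending only on $(X_{<i},i)$, such that
$X_i\in\{0,\sigma_1\}$ with probability $1-o(1)$. In the same way we
obtain signs $\sigma_2$ for $Y$ and $\sigma_3$ for $Z$.

With probability $1-o(1)$, the triple $(X_i,Y_i,Z_i)$ therefore has sum
zero and is one of
$$(0,0,0),\quad(\sigma_1,\sigma_2,0),\quad(\sigma_1,0,\sigma_3),\quad(0,\sigma_2,\sigma_3).$$
Two of the three signs are equal, so at most three of these four
triples have sum zero. By the chain rule,
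$$2-\varepsilon\leqslant
H\big(X_i,Y_i,Z_i\bigm|X_{<i},Y_{<i},Z_{<i},i\big)\leqslant\log_23+o(1).$$
This is impossible when $\varepsilon$ is small enough.
\end{proof}

\begin{theorem}\label{main}
There are absolute constants $\gamma>1$ and $k_0$ such that every odd
squarefree $n$ with $k\geqslant k_0$ prime factors satisfies
$$A(n)\geqslant\frac{L(n)}n\geqslant\frac{\exp(\gamma^k)}{R(n)}.$$
\end{theorem}
\begin{proof}
Throughout, $k$ is sufficiently large. Put
$$J=2^{10k},\qquad m=\prod_{p\mid n,\ p\leqslant2J}p,\qquad B_p=\lceil JR_p\rceil.$$
Call a prime $p\mid n$ \emph{small} if $p\mid m$, \emph{large} if
$p>m^2B_p$, and \emph{medium} otherwise. Let $P$ be the set of large
primes, $K=|P|$, and let $s$ be the product of the small and medium
primes. Set
$$T=\log\frac{L(n)}n+\sum_{p\mid n}\log(32m^2B_p).$$
Since $m\leqslant(2J)^k$, we have $T=\log(L(n)R(n)/n)+O(k^3)$. So it is
enough to prove that $T$ grows at least exponentially with $k$.

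\medskip
\emph{The random point.} Take $a$ from Lemma \ref{roots}. Choose,
uniformly and independently, a real number $\tau\in(0,1)$, an integer
$y_0\in[0,m)$, a residue class modulo each medium prime, and an integer
$b_p\in[0,B_p)$ for each $p\in P$. Let $y\in[0,n)$ be the integer which
lies in the chosen classes and satisfies
$$y\equiv y_0+a\pmod m,\qquad y\equiv y_0+mb_p\pmod p\quad(p\in P).$$
Put $z=y+\tau$. Then $z$ modulo $s$ is uniform on $\mathbb R/s\mathbb Z$
and is independent of the $b_p$.

Let $\mathcal D$ be the set of divisors of $n$ which are \emph{not} of
the form $pd_0$ with $p\in P$ and $d_0\mid m$. For
$\mathcal C\subseteq\mathcal D$ define
$$F_{\mathcal C}=\sum_{d\in\mathcal C}\mu(d)\log|1-e(z/d)|.$$
The product formula for $\Phi_n$ gives
$$F_{\mathcal D}=\log|\Phi_n(e(z/n))|+\sum_{p\in P}\log\big|\Phi_m\big(e(z/(pm))\big)\big|.$$
For $p\in P$ we have $z/p=N_p+t_p$, where $N_p=(y-y_0-mb_p)/p$ is an
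integer with $pN_p\equiv a\pmod m$, and $0<t_p<mB_p/p<1/m$. By Lemma
\ref{roots} the last sum is at most $\sum_{p\in P}\log(32mB_p/p)$. The
other prime factors of $n$ satisfy $p\leqslant m^2B_p$. Therefore, for
every outcome of the random choices,
\begin{equation}\label{upper}
F_{\mathcal D}\leqslant T.
\end{equation}

\medskip
\emph{Exponential sums.} Every $\rho\in\frac1n\mathbb Z$ can be written
as $\rho\equiv\sum_{p\mid n}\rho_p/p\pmod1$, with $\rho_p$ unique modulo
$p$. If $\rho_p\not\equiv0$ for some medium prime $p$, then
$\E e(\rho z)=0$. For $p\in P$ put
$\theta_p(\rho)=m\rho_p/p\in\mathbb R/\mathbb Z$, an additive function
of $\rho$. Summing a geometric series in $b_p$, we find that
\begin{equation}\label{geom}
|\E e(\rho z)|\leqslant\frac2J\qquad\text{if }
\|\theta_p(\rho)\|\geqslant\frac1{4R_p}\text{ for some }p\in P.
\end{equation}
This bound also holds conditionally on $z$ modulo $s$.

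For $d\in\mathcal D$ write $d=d_0d_1$ with $d_0=(d,m)$. Let $p\in P$,
and let $c$ be an integer with $0<|c|\leqslant2Jm$ and $(c,d_1)=1$. Then
\begin{equation}\label{support}
\theta_p(c/d)=0\ \text{ if }p\nmid d,\qquad
\|\theta_p(c/d)\|\geqslant\frac1{R_p}\ \text{ if }p\mid d.
\end{equation}
Indeed, if $p\mid d$ then $\theta_p(c/d)=\pm u\,\overline{(d_1/p)}/p$
with $u=|c|m/d_0$. Here $u\leqslant2Jm^2\leqslant U$ and $(u,d_1)=1$,
while $d_1/p>1$ because $d\in\mathcal D$. So Definition \ref{defR}
applies. Note that $(c,d_1)=1$ is automatic when $0<|c|\leqslant2J$.

\medskip
\emph{Truncation.} Define
$$\widetilde F_{\mathcal C}=-\sum_{d\in\mathcal C}\mu(d)\sum_{0<|j|\leqslant J}\frac{e(jz/d)}{2|j|}.$$
Since $1+\log J\leqslant8k$, we have
$|\widetilde F_{\mathcal C}|\leqslant8k2^k$. Let $G_{\mathcal C}$ be the
event that $\|z/d\|\geqslant J^{-1/2}$ for all $d\in\mathcal C$. Partial
summation gives
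$|\sum_{j>J}j^{-1}\cos2\pi jx|\leqslant1/(J\|x\|)$, so
\begin{equation}\label{trunc}
|F_{\mathcal C}-\widetilde F_{\mathcal C}|\leqslant1\quad\text{on }G_{\mathcal C}.
\end{equation}
If $d\mid s$, then $z/d$ is uniform modulo $1$. Every other
$d\in\mathcal D$ has a large prime factor, so
$|\E e(jz/d)|\leqslant2/J$ for $0<|j|\leqslant J$ by \eqref{geom} and
\eqref{support}. These facts and the Erd\H{o}s--Tur\'an inequality give
\begin{equation}\label{mean}
|\E\widetilde F_{\mathcal C}|\leqslant1,\qquad
1-\PP(G_{\mathcal C})\ll2^kJ^{-1/2}=2^{-4k}.
\end{equation}
If $\mathcal C$ contains no divisor of $s$, then \eqref{mean} also holds
conditionally on $z$ modulo $s$.

We distinguish two cases according to the number of primes dividing
$s$. Let $\eta$ be the constant of Lemma \ref{triples}.

\bigskip
\textbf{Case 1.} $\omega(s)>\eta k/4$

Let $\mathcal C=\{d\in\mathcal D:d\nmid s\}$, and fix any non-integral
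value of $z$ modulo $s$. By \eqref{mean}, the event $G_{\mathcal C}$ has
conditional probability at least $\frac12$, and it contributes at least
$-2$ to the conditional mean of $\widetilde F_{\mathcal C}$. So we can
choose the $b_p$ such that $G_{\mathcal C}$ occurs and
$\widetilde F_{\mathcal C}\geqslant-4$. By \eqref{upper} and
\eqref{trunc},
$$\log|\Phi_s(e(z/s))|=F_{\mathcal D}-F_{\mathcal C}\leqslant T+5.$$
By continuity $\log L(s)\leqslant T+5$. Lemma \ref{parity} now gives
$T+5\geqslant\frac12(6/5)^{\eta k/4}$, as required.

\bigskip
\textbf{Case 2.} $\omega(s)\leqslant\eta k/4$

Now $K\geqslant7k/8$. Let $\mathcal A$ be the set of products of at
least two distinct large primes, so that
$2^{K-1}\leqslant|\mathcal A|\leqslant2^K$. Put
$$g=\sum_{f\in\mathcal A}\mu(f)e(z/f),\qquad\lambda=2^{-K+\eta K/2},\qquad
w=|1-\lambda g|^2,$$
and abbreviate $\widetilde F=\widetilde F_{\mathcal D}$. Then
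$0\leqslant w\leqslant4^k$. By \eqref{geom} and \eqref{support} we have
$|\E g|\leqslant1$ and $\E|g|^2\leqslant|\mathcal A|+1$, whence
$\E w\leqslant2$. Splitting according to whether $G_{\mathcal D}$
occurs, and using \eqref{upper}, \eqref{trunc} and \eqref{mean}, we get
\begin{equation}\label{test}
\E(\widetilde Fw)\leqslant2\max(T+1,0)+1.
\end{equation}
On the other hand,
\begin{equation}\label{expand}
\E(\widetilde Fw)=\E\widetilde F-2\lambda\operatorname{Re}\E(\widetilde F\,\overline g)
+\lambda^2\E(\widetilde F|g|^2),
\end{equation}
where $\overline g$ is the complex conjugate. We expand the last two
expectations into exponentials. In each of them, the terms covered by
\eqref{geom} contribute at most $8^k\cdot8k\cdot2/J\leqslant1$ in total,
and the terms in which $d$ has a medium prime factor contribute zero.
So we may assume that $d=d_0d_1$, where $d_0\mid m$ and $d_1$ is composed
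of large primes.

The frequencies in $\widetilde F\,\overline g$ are $j/d-1/f$. If
$d_1\neq f$, some large prime divides exactly one of $d$ and $f$, and
\eqref{geom} applies by \eqref{support}. If $d_1=f$, the frequency is
$(j-d_0)/d$. Here $|j-d_0|\leqslant J+m\leqslant2Jm$, which is less than
every large prime. So \eqref{support} and \eqref{geom} apply again,
unless $j=d_0$. It follows that
\begin{equation}\label{second}
-2\operatorname{Re}\E(\widetilde F\,\overline g)\geqslant
|\mathcal A|\sum_{j\mid m,\ j\leqslant J}\frac{\mu(j)}j-2
\geqslant\frac{2^K}{4k}-2.
\end{equation}
For the last step, the sum is at least $\phi(m)/m-2^k/J$, and
$\phi(m)/m\geqslant1/(k+1)$.

The frequencies in $\widetilde F|g|^2$ are $j/d+1/f-1/h$ with
$f,h\in\mathcal A$. Fix $j$ and $d_0$. We claim that at most
$2^{(2-\eta)K}$ triples $(d_1,f,h)$ escape \eqref{geom}, that is, satisfy
\begin{equation}\label{relation}
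\Big\|\theta_p\Big(\frac j{d_0d_1}\Big)+\theta_p\Big(\frac1f\Big)
+\theta_p\Big(\frac{-1}h\Big)\Big\|<\frac1{4R_p}\qquad\text{for all }p\in P.
\end{equation}
Represent the three summands in $(-\frac12,\frac12)$, and let
$X_p,Y_p,Z_p\in\{0,\pm1\}$ be their signs. The vectors $X,Y,Z$ depend
only on $d_1,f,h$ respectively. By \eqref{support}, their supports are
the sets of prime factors of $d_1,f,h$. We check the conditions of Lemma
\ref{triples}.

If two solutions of \eqref{relation} have two entries in common, then
for each $p$ their remaining summands differ by less than $1/(2R_p)$
modulo $1$. By \eqref{support}, these summands are both zero or both
nonzero. So the solutions coincide, which proves (A).

Suppose next that one summand in \eqref{relation} vanishes, and call the
other two $\alpha$ and $\beta$. By \eqref{support}, either both are zero
or both have absolute value at least $1/R_p$. If they were nonzero and
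of the same sign, then \eqref{relation} would force
$|\alpha+\beta|>1-1/(4R_p)$, and hence $\|2\alpha\|<1/(2R_p)$. This
contradicts \eqref{support} with the numerator doubled. So (B) holds,
and the claim follows.

Summing over $j$ and $d_0$, we obtain
\begin{equation}\label{third}
\big|\E(\widetilde F|g|^2)\big|\leqslant8k\,2^{\omega(m)}2^{(2-\eta)K}+1.
\end{equation}
Now insert \eqref{mean}, \eqref{second} and \eqref{third} into
\eqref{expand}, and compare with \eqref{test}. This gives
$$2\max(T+1,0)\geqslant\frac{2^{\eta K/2}}{4k}-8k\,2^{\eta k/4}-5.$$
As $\eta K/2\geqslant7\eta k/16$, we conclude that
$T\geqslant2^{\eta k/4}$ for large $k$. The theorem follows in both
cases.
\end{proof}

\begin{corollary}\label{inverse}
Let $k=\omega(n)\geqslant k_0$ and $A(n)\leqslant\exp(\gamma^k/2)$. Then
for some prime $p\mid n$ the congruence \eqref{cong} has a solution with
$$|v|\leqslant p\exp\Big(-\frac{\gamma^k}{2k}\Big).$$
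In particular, this holds for every flat $\Phi_n$ of order at least
$k_0$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, the product of the $k$ numbers $R_p$ is at least
$\exp(\gamma^k/2)$.
\end{proof}

\section{Consequences}
We now show that the congruence in Corollary \ref{inverse} is very rare,
whatever the sizes of the primes. We use the following estimate
\cite[Theorem 3.1]{FS}.
\begin{theorem}[Fouvry and Shparlinski, 2011]\label{fs}
Let $\varepsilon>0$, $(a,Q)=1$ and $Q^{3/4}\leqslant x\leqslant Q^{4/3}$.
Then, with $q$ running over primes,
$$\sum_{x<q\leqslant2x,\ q\nmid Q}e(a\overline q/Q)\ll_\varepsilon
\big(x^{15/16}+Q^{1/4}x^{2/3}\big)Q^\varepsilon.$$
\end{theorem}

\begin{lemma}\label{inv}
Let $Q\geqslant2$, $(u,Q)=1$, $x\geqslant\max(2,Q^{4/5})$ and
$0<\delta<1$. The proportion of primes $q\in(x,2x]$ with $q\nmid Q$ and
$\|u\overline q/Q\|\leqslant\delta$ is $O(\delta^{1/100}Q/\phi(Q))$.
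\end{lemma}
\begin{proof}
There are no such primes unless $\delta\geqslant1/Q$, so we may assume
this, and also that $Q$ is large. The condition confines $q$ to at most
$2\delta Q$ reduced classes modulo $Q$. If $x\geqslant Q^{6/5}$, the
Brun--Titchmarsh inequality bounds the proportion in each class by
$O(1/\phi(Q))$.

Suppose $x<Q^{6/5}$. For $1\leqslant h\leqslant Q^{1/100}$, Theorem
\ref{fs} applies with modulus $Q/(h,Q)$. It shows that the mean of
$e(hu\overline q/Q)$ over our primes is $O(Q^{-1/70})$. By the
Erd\H{o}s--Tur\'an inequality the proportion is
$O(\delta+Q^{-1/100})=O(\delta^{1/100})$.
\end{proof}

\begin{theorem}\label{boxes}
There is an absolute constant $c>1$ such that the following holds for
all sufficiently large $k$ and all real numbers
$x_1,\dots,x_k\geqslant2$. Among the tuples of primes $(p_1,\dots,p_k)$
with $x_i<p_i\leqslant2x_i$, the proportion for which the $p_i$ are
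distinct and
$$A(p_1\cdots p_k)<\exp(c^k)$$
is at most $\exp(-c^k)$.
\end{theorem}
\begin{proof}
Choose the $p_i$ uniformly and independently, and put
$\delta=\exp(-\gamma^k/(2k))$. Fix an index $i$, a nonempty set $S$ of
other indices, and an integer $u\in[1,U]$. Write
$$p=p_i,\qquad d=\prod_{j\in S}p_j,\qquad X=x_i,\qquad D=\prod_{j\in S}x_j.$$
Consider the event that the primes are distinct, $(u,pd)=1$ and
$\|u\overline d/p\|\leqslant\delta$. We claim that its probability is
$O(k(U\delta)^{1/100})$. There are at most $k2^kU$ choices of $(i,S,u)$,
so the claim and Corollary \ref{inverse} prove the theorem for any fixed
$c\in(1,\gamma)$.

The event requires $p\geqslant1/\delta$, so we may assume
$X\geqslant1/(2\delta)$. Then $k!$ and $(\log X)^{k}$ are $X^{o(1)}$ as
$k\to\infty$, uniformly in the $x_j$.

\bigskip
\textbf{Case 1.} $D\leqslant X^{6/5}$

Here $X\geqslant d^{4/5}$. From
$u\overline d/p+u\overline p/d\equiv u/(pd)\pmod1$ we see that the event
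implies $\|u\overline p/d\|\leqslant2U\delta$. Fix $d$ and apply Lemma
\ref{inv} with $Q=d$, using $d/\phi(d)\leqslant k+1$.

\bigskip
\textbf{Case 2.} $x_j\geqslant(2X)^{4/5}$ for some $j\in S$

Fix all the primes except $p_j$, and apply Lemma \ref{inv} with $Q=p$.

\bigskip
\textbf{Case 3.} $D>X^{6/5}$ and $x_j<(2X)^{4/5}$ for all $j\in S$

Fix $p$, which now exceeds every prime factor of $d$. Collect elements
of $S$ until the product of the corresponding $x_j$ first exceeds
$X^{1/10}$. This splits $S$ into two parts. Accordingly $D=D_1D_2$ with
$D_1,D_2\geqslant X^{1/10}$, and $d=d_1d_2$ with $d_1,d_2$ independent.

For $t=1,2$ we have $d_t\leqslant2^kD_t$. By Chebyshev's estimate and
unique factorization, each value of $d_t$ has probability at most
$X^{o(1)}/D_t$. So each class modulo $p$ contains $d_t$ with probability
at most $X^{o(1)}(1/D_t+1/p)$. For $p\nmid h$, the Cauchy--Schwarz
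inequality and Parseval's identity modulo $p$ give
$$\big|\E e(h\overline{d_1}\,\overline{d_2}/p)\big|^2\leqslant
X^{o(1)}p\Big(\frac1{D_1}+\frac1p\Big)\Big(\frac1{D_2}+\frac1p\Big)
\leqslant X^{-1/10+o(1)}.$$
By the Erd\H{o}s--Tur\'an inequality the event has probability
$O(\delta+X^{-1/21})$, which is $O(\delta^{1/100})$. This proves the
claim.
\end{proof}

\begin{corollary}
Let $c$ be as in Theorem \ref{boxes}. There is an absolute constant $C$
such that, for large $x$ and every $k\geqslant C\log\log\log x$, at most
$x\exp(-c^k/2)$ odd squarefree integers $n\leqslant x$ satisfy
$\omega(n)=k$ and $A(n)<\exp(c^k)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{boxes} to all tuples of powers of two with
$x_1\cdots x_k\leqslant x$. There are at most $(2\log x)^k$ of them, and
each gives at most $x$ tuples of primes. If $C$ is large enough, then
$(2\log x)^k\leqslant\exp(c^k/2)$.
\end{proof}

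Finally we show that $L(n)/n$ takes arbitrarily small values in every
order $k\geqslant3$. Hence the factor $R(n)$ cannot be removed from the
second inequality of Theorem \ref{main}, and a proof of Conjecture
\ref{conj} for the remaining $n$ needs more than \eqref{trivial}.
\begin{proposition}\label{barrier}
Let $m>1$ be odd and squarefree, and let $q\nmid m$ and
$r\equiv1\pmod{mq}$ be odd primes. For $n=mqr$ we have
$L(n)/n\ll_m1/q$.
\end{proposition}
\begin{proof}
Implied constants here depend on $m$. Put $M=mq$, let $|x|=1$ with
$x^M\neq1$, and set $y=x^r$. With $\Psi_m(x)=(x^m-1)/\Phi_m(x)$ we have
$$\Phi_n(x)=\frac{\Phi_M(y)\,\Phi_m(x)\,\Psi_m(x^q)}{x^M-1}.$$
The polynomial $\Phi_M(y)$ is the product of $(y^q-\zeta^q)/(y-\zeta)$
over the primitive $m$th roots of unity $\zeta$. Each factor has
modulus at most $\min(q,2/|y-\zeta|)$, so $\Phi_M(y)\ll q$. Moreover
$$\Phi_M(y)\Phi_m(y)=\Phi_m(y^q)\ll1,\qquad
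\Phi_m(x)-\Phi_m(y)\ll|x^{r-1}-1|\leqslant\frac rM|x^M-1|.$$
Therefore $\Phi_n(x)\ll|x^M-1|^{-1}+r$. By Bernstein's inequality,
$|\Phi_n|\geqslant L(n)/2$ on some arc of length $1/n$. This arc contains
a point $x$ with $|x^M-1|\gg1/r$, and so $L(n)\ll r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachman} G. Bachman, Flat cyclotomic polynomials of order
three, Bull. London Math. Soc. 38 (2006) 53--60.

\bibitem{Bzdega} B. Bzd\c{e}ga, Products of cyclotomic polynomials on
unit circle, arXiv:1606.07622.

\bibitem{Elder} S. Elder, Flat cyclotomic polynomials: a new approach,
arXiv:1207.5811.

\bibitem{FS} \'E. Fouvry, I.E. Shparlinski, On a ternary quadratic form
over primes, Acta Arith. 150 (2011) 285--314.

\bibitem{GM} Y. Gallot, P. Moree, Ternary cyclotomic polynomials having
a large coefficient, J. Reine Angew. Math. 632 (2009) 105--125.

\bibitem{JMRSV} B. Juran, P. Moree, A. Riekert, D. Schmitz, J.
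V\"ollmecke, A proof of the corrected Sister Beiter cyclotomic
coefficient conjecture inspired by Zhao and Zhang, arXiv:2304.09250.

\bibitem{Kaplan3} N. Kaplan, Flat cyclotomic polynomials of order three,
J. Number Theory 127 (2007) 118--126.

\bibitem{Kaplan4} N. Kaplan, Flat cyclotomic polynomials of order four
and higher, Integers 10 (2010) 357--363.

\bibitem{KMW} S. Konyagin, H. Maier, E. Wirsing, Cyclotomic polynomials
with many primes dividing their orders, Period. Math. Hungar. 49 (2004)
99--106.

\bibitem{Sanna} C. Sanna, A survey on coefficients of cyclotomic
polynomials, Expo. Math. 40 (2022) 469--494.

\bibitem{ZZ} J. Zhao, X. Zhang, A proof of the Corrected Beiter
conjecture, arXiv:0910.2770.

\end{thebibliography}
\end{document}
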